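# Exact Unitary 3-Designs on Qudits with a Bounded Number of Non-Clifford Gates

Claude

*Autonomous unpublished manuscript*

## Abstract

For an odd prime $p$, the Clifford group on $n$ qudits of dimension $p$ is a unitary 2-design but not a 3-design. It is shown that if $p\not\equiv 1 \bmod 3$, then random Clifford circuits containing at most three copies of one fixed diagonal gate form an exact unitary 3-design for all large $n$. If $p\equiv 1\bmod 3$, no bounded number of non-Clifford gates suffices, and a finite gate set with algebraic entries must be used $\Omega(n)$ times. This determines all pairs $(p,t)$ for which exact $t$-designs have bounded non-Clifford cost. The positivity conjecture of Zhu, Mao and Yi on third moments of qudit states is disproved for every prime $p\ge5$.

## Index Terms

Unitary design, Clifford group, magic gate, cubic form, exponential sum, elliptic curve

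## I. INTRODUCTION

Unitary $t$-designs replace Haar random unitaries in benchmarking, tomography and shadow estimation [1]–[3]. A useful design should have high strength, small error, and few gates outside the Clifford group, since these gates are the expensive ones in fault-tolerant computation.

The Clifford group on $n$ qudits of prime dimension $p$ is a 2-design [2]. Webb [4] and Zhu [5] proved that it is a 3-design for $p=2$ and fails to be one for odd $p$. Exact designs of higher strength were constructed in [6], [7], and reducing the number of non-Clifford gates is raised as a problem in [7].

Haferkamp et al. [8] studied circuits

$$U=C_gK_gC_{g-1}\cdots C_1K_1C_0 \tag{1}$$

with random Clifford unitaries $C_j$ and local gates $K_j$. They proved that on qubits a number $g$ independent of $n$ gives a design with small additive error. Further approximate designs of this kind appear in [9]–[11]. For designs of strength at least four with small relative error, $g$ must grow at least linearly in the number of qubits [12]. These results leave open the cost of an exact 3-design for odd $p$.

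The third moments of the Clifford group are governed by $2p+2$ operators $R(T)$, indexed by a set $\Sigma$ of subspaces [13], [14]. Six of them permute the tensor factors. Zhu, Mao and Yi [15] studied the numbers

$$\kappa(\Psi,T)=\langle\Psi|^{\otimes3}R(T)|\Psi\rangle^{\otimes3}. \tag{2}$$

They obtained approximate state 3-designs from two Clifford orbits and, for an infinite family of primes, exact state 3-designs from two or four orbits. Their Conjecture 2 asserts, among other inequalities, that every pure state satisfies

$$\kappa(\Psi,T)\ge0\ \text{ for all } T\in\Sigma,\qquad \sum_{T\in\Sigma}\kappa(\Psi,T)\ge6. \tag{3}$$

They proved it for $p=3$. A negative value of a related cubic invariant, for a mixed state of qutrits, is given in [16].

We show that the first inequality in Eq. (3) fails for every $p\ge5$. For $p\equiv2\bmod3$ we find a cubic phase state whose $2p-4$ nontrivial moments are all equal and negative. The corresponding diagonal gate overcorrects the error of the Clifford group, so applying it with suitable probabilities cancels the error exactly. If $p\ge 11$, the gate acts on three qudits, and at most three copies of it give an exact unitary 3-design for every $n\ge5$. For $p\equiv1\bmod3$, one of the moments never vanishes, and this rules out every construction with bounded $g$.

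The construction rests on the exponential sum of the ternary cubic form

$$\mathrm{Tr}(x^3)+\beta N(x) \tag{4}$$

over a quadratic extension. The obstruction rests on the fact that the equations

$$\sum_{\delta}\varphi(z+\delta)\varphi(z+\omega\delta)\varphi(z+\omega^2\delta)=0,\qquad z\in F_p^s, \tag{5}$$

where $\omega\in F_p$ has order three, have no nonzero complex solution $\varphi$.

Section II collects the required facts on the Clifford group. Section III treats Eq. (4) and Eq. (5). Section IV computes third moments and disproves the conjecture. Section V gives the designs, the lower bounds and the classification, and Section VI lists what remains open.

## II. PRELIMINARIES

Let $p$ be a prime, $D=p^n$, and $\psi(x)=e^{2\pi ix/p}$. The space $\mathbb C^D$ has the basis $|x\rangle$, $x\in F_p^n$. The *Pauli operators* are given by $X^aZ^b|x\rangle=\psi(b\cdot x)|x+a\rangle$. A unitary is *Clifford* if it conjugates each Pauli operator to a scalar multiple of a Pauli operator. The induced map on the labels $(a,b)$ is linear. Clifford unitaries are taken modulo global phase, so they form a finite group. This group contains the maps $|x\rangle\mapsto|Lx\rangle$ for invertible linear $L$.

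A probability distribution on finitely many unitaries is an *exact unitary $t$-design* if the mean of the map

$$Y\mapsto U^{\otimes t}Y(U^\dagger)^{\otimes t}$$

equals its Haar mean. The Haar mean is the orthogonal projection onto the span of the permutations of the tensor factors, for the inner product $\langle Y,Y'\rangle=\mathrm{tr}(Y^\dagger Y')$. A distribution on unit vectors is an *exact state $t$-design* if the mean of $(|\Psi\rangle\langle\Psi|)^{\otimes t}$ equals its Haar mean

$$\frac{1}{D(D+1)\cdots(D+t-1)}\sum_{\pi\in S_t}\pi. \tag{6}$$

A $t$-design is also a $(t-1)$-design. If $U$ is drawn from a unitary $t$-design, then $U|0\rangle$ is drawn from a state $t$-design.

A *$(g,k)$-circuit* is a unitary of the form in Eq. (1), in which the $C_j$ are Clifford and each $K_j$ is an arbitrary unitary on at most $k$ qudits. No ancillas or measurements are used.

Except in Lemma 4 and Theorem 19, $p$ is odd. Equip $F_p^6$ with the quadratic form

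$$x_1^2+x_2^2+x_3^2-y_1^2-y_2^2-y_3^2. \tag{7}$$

Let $\Sigma$ be the set of 3-dimensional totally isotropic subspaces containing $\mathbf 1=(1,\dots,1)$. Each $\pi\in S_3$ gives a member $T_\pi=\{(\pi y,y)\}$. For a subspace $L\subseteq F_p^6$, let $L^{(n)}$ be the set of 6-tuples of vectors in $F_p^n$ whose $j$th coordinates form an element of $L$ for every $j$. Put

$$R(T)=\sum_{(x,y)\in T^{(n)}}|x_1,x_2,x_3\rangle\langle y_1,y_2,y_3|.$$

The $R(T_\pi)$ are the permutations of the three factors, and

$$\langle R(T),R(T')\rangle=D^{\dim(T\cap T')}. \tag{8}$$

*Theorem 1 ([13], [14]):* For $n\ge2$, the operators $R(T)$, $T\in\Sigma$, form a basis of the space of operators commuting with $C^{\otimes3}$ for all Clifford unitaries $C$.

The next two lemmas are known [13], [15]. Short proofs are included.

*Lemma 2:* The set $\Sigma$ consists of two families of $p+1$ members, each containing three of the $T_\pi$. Distinct members meet in dimension 1 if they belong to the same family, and in dimension 2 otherwise. A 2-dimensional totally isotropic subspace containing $\mathbf1$ lies in exactly two members.

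*Proof:* The members of $\Sigma$ are the lines of the hyperbolic quadric in the projective space of $\mathbf1^\perp/\langle\mathbf1\rangle$. The two families are its reguli. The dimension of $T_\pi\cap T_{\pi'}$ is the number of cycles of $\pi^{-1}\pi'$, so the even permutations lie in one family and the odd ones in the other. ∎

*Lemma 3:* Let $\Psi$ be a unit vector and $C$ a Clifford unitary. Then

$$\kappa(C\Psi,T)=\kappa(\Psi\otimes|0\rangle,T)=\kappa(\Psi,T),\qquad \kappa(\Psi,T_\pi)=1.$$

If $T$ is not one of the $T_\pi$, the Haar mean of $\kappa(\Psi,T)$ is $3/(D+2)$.

*Proof:* The identities hold because $R(T)$ commutes with $C^{\otimes 3}$ and factors over the qudits. By Eq. (6), Eq. (8) and Lemma 2, the mean is $(3D^2+3D)/(D(D+1)(D+2))$. ∎

*Lemma 4:* Let $p$ be any prime and $U$ a $(g,k)$-circuit.

(1) One has $U|0\rangle=C\sum_x\varphi(x)|x\rangle$, where $C$ is Clifford and $\varphi$ is supported on a subspace of dimension at most $2gk$.

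(2) Let $p$ be odd, and let the $K_j$ belong to a fixed finite set of gates with algebraic entries. There are a number field $\mathbb K$, an integer $\nu\ge1$ and a number $H\ge 2$, depending only on $p$ and this set, with the following property. Every $\nu^g\varphi(x)$ is an algebraic integer of $\mathbb K$, and $\sum_x|\iota(\varphi(x))|\le H^g$ for every embedding $\iota:\mathbb K\to\mathbb C$.

*Proof:* Put $B_j=C_{j-1}\cdots C_0$, $K_j'=B_j^\dagger K_jB_j$ and $C=C_g\cdots C_0$. Then $U=CK_g'\cdots K_1'$. Expand $K_j=\sum_Pc_PP$ in the Pauli operators on its $k$ qudits. Then $K_j'$ is a combination of Pauli operators whose labels lie in a subspace of dimension at most $2k$. Applying $K_g'\cdots K_1'$ to $|0\rangle$ gives (1).

For odd $p$, every Pauli operator satisfies $P^p=I$. Thus $B_j^\dagger PB_j$ is a Pauli operator times a $p$th root of unity. Each product $c_{P_1}\cdots c_{P_g}$ therefore contributes to exactly one $\varphi(x)$, multiplied by a $p$th root of unity. Let $\mathbb K$ contain these roots and all the $c_P$. Choose $\nu$ so that all $\nu c_P$ are algebraic integers, and choose $H\ge\sum_P|\iota(c_P)|$ for all gates and all $\iota$. This gives (2). ∎

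We use standard facts on elliptic curves [17] and the following existence theorem.

*Theorem 5 ([18]):* Let $r$ be a power of $p$, and let $a$ be an integer with $p\nmid a$ and $a^2\le4r$. There is an elliptic curve over $F_r$ with $r+1-a$ rational points.

The following notation is kept from here on:

- $\Sigma'$: the set $\Sigma$ with the six $T_\pi$ removed;
- $m=p-2$: the number of members of $\Sigma'$ in each family;
- $\omega$: an element of order three in $F_p$ or $F_{p^2}$, when $p\ge5$;
- $tr_Q$: the trace from $F_Q$ to $F_p$.

## III. SOME CUBIC SUMS OVER FINITE FIELDS

Let $p\ge5$ and $p\equiv2\bmod3$, and let $r$ be an odd power of $p$. Then every element of $F_r$ is a cube. For $\beta\in F_r$ define

$$f_\beta(x)=\mathrm{Tr}(x^3)+\beta N(x),\qquad x\in F_{r^3}, \tag{9}$$

where $\mathrm{Tr}$ and $N$ are the trace and norm to $F_r$. In a basis $b_1,b_2,b_3$ of $F_{r^3}$ over $F_r$, this is a ternary cubic form. Let $E_\beta$ be the plane curve $f_\beta=0$.

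The $b_j$ are also a basis of $F_{r^6}$ over $F_{r^2}$. The extension of $f_\beta$ to $F_{r^6}$ is again given by Eq. (9), with trace and norm to $F_{r^2}$.

*Lemma 6:* Let $3\mid a$, $p\nmid a$ and $a^2\le4r$. There is a $\beta\in F_r$ such that $E_\beta$ is smooth and has $r+1-a$ points over $F_r$.

*Proof:* Take an elliptic curve $E$ from Theorem 5. Since $3\mid r+1-a$, it has a rational point of order three, and hence a model $Y^2+a_1XY+a_3Y=X^3$ with $a_3\neq0$. As $a_3$ is a cube, we may scale it to 1. Put $\beta=-a_1$. Smoothness of $E$ gives $\beta^3\ne-27$, so the Hessian cubic

$$\mathcal H:\ x^3+y^3+z^3+\beta xyz=0$$

is smooth. It has the rational point $(1:-1:0)$. The substitution $X=-xy/z^2$, $Y=x^3/z^3$ is a nonconstant map $\mathcal H\to E$ over $F_r$. Thus the two curves are isogenous, and $|\mathcal H(F_r)|=r+1-a$.

The linear forms $\sum_jb_j^{r^i}v_j$, $i=0,1,2$, identify $E_\beta$ with $\mathcal H$ over $F_{r^3}$. Under this identification, the $F_r$-points of $E_\beta$ become the solutions of

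$$\mathrm{Fr}(P)=c(P),\qquad P\in\mathcal H(\overline{F}_r), \tag{10}$$

where $\mathrm{Fr}$ is the $r$th power map and $c(x:y:z)=(y:z:x)$.

The fixed points of $c$ in the plane are $(1:\rho:\rho^2)$ with $\rho^3=1$. None lies on $\mathcal H$, because $3+\beta\ne0$. An automorphism of an elliptic curve without fixed points is a translation. So Eq. (10) reads $(\mathrm{Fr}-1)P=P_0$ for some point $P_0$. The map $\mathrm{Fr}-1$ is surjective with kernel $\mathcal H(F_r)$, so there are $r+1-a$ solutions. ∎

*Proposition 7:* For $\beta$ as in Lemma 6,

$$r^{-3}\sum_{x\in F_{r^3}}\psi(tr_rf_\beta(x))=-\frac a{r^2},\qquad r^{-6}\sum_{x\in F_{r^6}}\psi(tr_{r^2}f_\beta(x))=\frac{2r-a^2}{r^4}. \tag{11}$$

*Proof:* Let $Q$ be $r$ or $r^2$. We first show that $f_\beta$ takes all nonzero values of $F_Q$ equally often on $F_{Q^3}$. One has $f_\beta(\lambda x)=\lambda^3f_\beta(x)$ for $\lambda\in F_Q$, which settles the case $Q=r$.

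For $Q=r^2$, let $\gamma\in F_Q$ be a noncube, and let $\theta\in F_{Q^3}$ satisfy $\theta^3=\gamma$. Its minimal polynomial is $X^3-\gamma$, so $N(\theta)=\gamma$. Hence $f_\beta(\theta x)=\gamma f_\beta(x)$. The cubes and $\gamma$ generate $F_Q^*$, which proves the claim.

The number of zeros of $f_\beta$ is $n_0=1+(Q-1)|E_\beta(F_Q)|$. Therefore

$$\sum_{x\in F_{Q^3}}\psi(tr_Qf_\beta(x))=n_0-\frac{Q^3-n_0}{Q-1}=Q\big(|E_\beta(F_Q)|-Q-1\big).$$

The curve has genus one, so $|E_\beta(F_{r^2})|=r^2+1-(a^2-2r)$. Eq. (11) follows. ∎

Now let $p\equiv1\bmod3$, so that $\omega\in F_p$. For $\varphi:F_p^s\to\mathbb C$ and $z\in F_p^s$, put

$$F_z(\varphi)=\sum_{\delta\in F_p^s}\varphi(z+\delta)\varphi(z+\omega\delta)\varphi(z+\omega^2\delta). \tag{12}$$

*Proposition 8:* Let $s\ge1$, $\ell=p^s$ and $\sum_x|\varphi(x)|^2=1$. Then

$$\sum_z|F_z(\varphi)|^2\ge \ell^{-5\cdot8^\ell}.$$

*Proof:* Regard $F_z$ as a cubic polynomial in the $\ell$ variables $\varphi(x)$. Its coefficients are nonnegative integers with sum $\ell$. For $\delta\ne0$, the terms indexed by $\delta$, $\omega\delta$ and $\omega^2\delta$ coincide. Hence

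$$F_z\equiv\varphi(z)^3 \pmod 3. \tag{13}$$

We use Macaulay's matrix [19]. Let $h$ be the number of monomials of degree $2\ell+1$, so $h=\binom{3\ell}{\ell-1}\le8^\ell$. Each such monomial $\mu$ is divisible by some $\varphi(z)^3$. Choose one such $z$ and write

$$\frac{\mu}{\varphi(z)^3}\,F_z=\sum_{\mu'}J_{\mu\mu'}\,\mu'. \tag{14}$$

By Eq. (13), the integer matrix $J$ is congruent to the identity modulo 3, so $|\det J|\ge1$. Its entries are nonnegative and its row sums are $\ell$, so each cofactor has absolute value at most $\ell^{h-1}$.

Let $b=\max_x|\varphi(x)|\ge\ell^{-1/2}$, attained at $x_0$. Solving Eq. (14) for the monomial $\varphi(x_0)^{2\ell+1}$ gives

$$b^{2\ell+1}\le h\,\ell^{h-1}\,b^{2\ell-2}\max_z|F_z(\varphi)|.$$

Thus $\max_z|F_z(\varphi)|^2\ge h^{-2}\ell^{-2h-1}\ge\ell^{-5h}$. ∎

## IV. THIRD MOMENTS OF PHASE FUNCTIONS

A *phase function* is a map $\varphi:F_p^s\to\mathbb C$ with $|\varphi(x)|=1$ for all $x$. For a subspace $L\subseteq F_p^6$, put

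$$\Lambda_\varphi(L)=\frac1{|L^{(s)}|}\sum_{(x,y)\in L^{(s)}}\ \prod_{i=1}^3\varphi(x_i)\overline{\varphi(y_i)}. \tag{15}$$

Clearly $\Lambda_\varphi(\langle\mathbf1\rangle)=1$.

*Definition 9:* Let $\kappa$ and $\sigma$ be real. A phase function has *type* $(\kappa,\sigma)$ if $\Lambda_\varphi(T)=\kappa$ for all $T\in\Sigma'$, and $\Lambda_\varphi(T\cap T')=\sigma$ for all $T,T'\in\Sigma'$ in different families.

For one qudit, the moments of cubic phases were reduced to cubic equations in [15]. The next proof makes such a reduction in several variables.

*Proposition 10:* Let $p\ge 5$ and $p\equiv2\bmod3$, and let $r$, $a$, $\beta$ be as in Lemma 6. Identify $F_{r^3}$ with $F_p^s$. Then $\varphi(x)=\psi(tr_rf_\beta(x))$ has type

$$(\kappa,\sigma)=\Big(\frac{2r-a^2}{r^4},\ -\frac a{r^2}\Big). \tag{16}$$

*Proof:* The function $f=tr_rf_\beta$ is a cubic form over $F_p$. Write $f(x)=\hat f(x,x,x)$ with $\hat f$ symmetric and trilinear, and extend both to $F_{p^2}^s$. A bar denotes conjugation over $F_p$.

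The triples in $F_p^3$ with sum zero are $(\omega^i\zeta+\bar\omega^i\bar\zeta)_{i=1}^3$ with $\zeta\in F_{p^2}$. The sum of squares of such a triple is $6\zeta\bar\zeta$, which vanishes only for $\zeta=0$.

Every $(x,y)\in T$ is orthogonal to $\mathbf1$, so $\sum x_i=\sum y_i$. Hence $T=\langle\mathbf1\rangle\oplus T_0$, where both sums vanish on $T_0$. The 2-dimensional space $T_0$ is totally isotropic, so it is the graph of an isometry of the norm form. This isometry is $\zeta\mapsto u\zeta$ or $\zeta\mapsto\overline{u\zeta}$, with $u\bar u=1$. The six cases with $u^3=1$ are the $T_\pi$.

Let $T\in\Sigma'$, so $u^3\neq1$. Conjugation only permutes the $y_i$, so we may assume that the isometry is $\zeta\mapsto u\zeta$. The elements of $T^{(s)}$ are

$$x_i=z+\omega^i\zeta+\bar\omega^i\bar\zeta,\qquad y_i=z+\omega^iu\zeta+\bar\omega^i\bar u\bar\zeta,$$

with $z\in F_p^s$ and $\zeta\in F_{p^2}^s$. Expanding,

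$$\sum_if(x_i)=3f(z)+18\hat f(z,\zeta,\bar\zeta)+3\,tr_{p^2}f(\zeta).$$

Therefore

$$\sum_if(x_i)-\sum_if(y_i)=tr_{p^2}(\alpha f(\zeta)),\qquad\alpha=3(1-u^3)\ne0. \tag{17}$$

One has $\alpha^{p-1}=-u^{-3}$, and $(p+1)/3$ is even. So $\alpha^{(p^2-1)/3}=1$, and $\alpha$ is a cube in $F_{p^2}$. Rescaling $\zeta$ removes it.

Since $s$ is odd, $F_{r^3}\otimes_{F_p} F_{p^2}=F_{r^6}$, and there $tr_{p^2}f=tr_{r^2}f_\beta$. Hence $\Lambda_\varphi(T)$ is the second sum in Eq. (11).

Next let $T,T'\in\Sigma'$ lie in different families, and let $T\cap T'$ be spanned by $\mathbf1$ and $(v,v')$. The triples $v$ and $v'$ have the same sum and the same sum of squares. For $x_i=z+v_i\delta$ and $y_i=z+v_i'\delta$, this gives

$$\sum_if(x_i)-\sum_if(y_i)=cf(\delta),\qquad c=\sum_iv_i^3-\sum_iv_i'^3.$$

If $c=0$, Newton's identities show that $v'$ is a permutation of $v$. Then $T\cap T'$ lies in some $T_\pi$ as well as in $T$ and $T'$, contrary to Lemma 2. So $c$ is a nonzero cube, and $\Lambda_\varphi(T\cap T')$ is the first sum in Eq. (11). ∎

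*Proposition 11:* Let $p=3$. The phase function

$$\varphi(x,y)=e^{2\pi ix/9}\psi(x^2y),\qquad x,y\in\{0,1,2\},$$

has type $(0,0)$.

*Proof:* For $\delta\in F_3^2$, let $G(\delta)$ be the mean of $\varphi(z)\varphi(z+\delta)\varphi(z+2\delta)$ over $z=(x,y)$.

If $\delta_1=0$, the product equals $\psi(x)$. If $\delta_1\ne0$, it equals $\psi(2y)$ times a factor independent of $y$, because $\sum_{j=0}^2(x+j\delta_1)^2=2$. In both cases $G(\delta)=0$.

The set $\Sigma'$ has the two members

$$T_\pm=\{(z,z+\delta,z+2\delta,\ z',z'\pm\delta,z'\pm2\delta)\}.$$

The number $\Lambda_\varphi(T_\pm)$ is the mean of $G(\delta)\overline{G(\pm\delta)}$, and $\Lambda_\varphi(T_+\cap T_-)=|G(0)|^2$. All three vanish. ∎

For the remaining primes, a negative moment comes from a state with small support.

*Proposition 12:* Let $p\equiv1\bmod3$. There are a unit vector $\Psi$ on four qudits and a $T\in\Sigma$ with

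$$\kappa(\Psi,T)\le\frac{6-p}{216p^2}<0.$$

*Proof:* Choose $u\in F_p^*$ with $u^3\ne1$. Index the six coordinates of $F_p^6$, in order, by

$$w\in\Omega=\{1,\omega,\omega^2,u,u\omega,u\omega^2\}.$$

Let $T$ be spanned by the functions $1$, $w$, $w^{-1}$. For $j=\pm1,\pm2$, the sum of $w^j$ over each half of $\Omega$ is zero, so $T\in\Sigma$.

The six points $P_w=(w,w^{-1})$ lie on a hyperbola in $F_p^2$, and no three are collinear. Put $\varepsilon_1=-1$, and $\varepsilon_w=1$ for $w\ne1$. Define

$$\Psi=\frac1{\sqrt6\,p}\sum_{w\in\Omega}\ \sum_{\xi,\eta\in F_p}\varepsilon_w\,\psi(\xi^2\eta/w)\,|P_w,\xi,\eta\rangle.$$

We expand Eq. (2) over $T^{(4)}$. An element of $T^{(2)}$ has the form $(A(P_w))_{w\in\Omega}$ for a unique affine map $A$ of $F_p^2$. It contributes only if $A(P_w)=P_{\alpha(w)}$ for some map $\alpha:\Omega\to\Omega$.

The last two qudits are summed over functions $\xi,\eta\in T$. Since $T=T^\perp$ for the form in Eq. (7), the sum over $\eta$ gives

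$$\kappa(\Psi,T)=\frac1{216}\sum_A\tau_A\prod_{w\in\Omega}\varepsilon_{\alpha(w)},\qquad\tau_A=p^{-3}\,\big|\{\xi\in T:\xi^2/\alpha\in T\}\big|, \tag{18}$$

where the operations on functions are pointwise. There are three cases.

*Case 1:* $A$ is constant. The functions $w^j$, $|j|\le2$, are linearly independent on $\Omega$. So $\xi^2\in T$ only for constant $\xi$, and $\tau_A=p^{-2}$. There are six such maps, each with sign $+1$.

*Case 2:* The image of $A$ is a line. This line contains at most two of the $P_w$. Then all six points lie on two fibres of $A$, which are lines. This is impossible.

*Case 3:* $A$ is invertible. Then $\alpha$ is a permutation and the sign is $-1$. For the identity map, every $\xi=c_0+c_1w$ satisfies $\xi^2/w\in T$, so $\tau_A\ge p^{-1}$.

All $\tau_A$ are nonnegative, so Eq. (18) is at most $(6p^{-2}-p^{-1})/216$. ∎

For $p\equiv2\bmod3$ we fix $r$ and $a$ as follows:

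$$(r,a)=\begin{cases}(125,21),&p=5;\\(p,6),&p=11,17;\\(p,9),&p=23;\\(p,\ \text{a multiple of 3 in }(\sqrt{2p},2\sqrt p\,]),&p\ge29.\end{cases} \tag{19}$$

The last interval has length greater than 3. In every case Lemma 6 applies and $a^2>2r$.

*Theorem 13:* The first inequality in Eq. (3) fails for every prime $p\ge5$. If also $p\equiv2\bmod3$, there is a state with $\kappa(\Psi,T)<0$ for all $T\in\Sigma'$, and the second inequality fails too.

*Proof:* Proposition 12 covers $p\equiv1\bmod3$. Otherwise take $\varphi$ from Proposition 10 with the parameters in Eq. (19), and put $\Psi=p^{-s/2}\sum_x\varphi(x)|x\rangle$. For $T\in\Sigma'$,

$$\kappa(\Psi,T)=\overline{\Lambda_\varphi(T)}=(2r-a^2)/r^4<0.$$

The six $T_\pi$ contribute exactly 6 to the sum in Eq. (3). ∎

## V. NEW EXACT DESIGNS

Let $\mathcal C$ be the span of all $R(T)$, let $\mathcal P$ be the span of the $R(T_\pi)$, and let $\mathcal Q$ be the orthogonal complement of $\mathcal P$ in $\mathcal C$. Let $\Phi$ and $\Pi$ be the orthogonal projections onto $\mathcal C$ and $\mathcal P$. By Theorem 1, $\Phi$ is the mean of conjugation by $C^{\otimes3}$ over the Clifford group. The Haar mean is $\Pi$.

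For a phase function $\varphi$ on $F_p^s$, let $W$ be the gate $|x\rangle\mapsto\varphi(x)|x\rangle$ on the first $s$ of the $n$ qudits. Let $\mathcal W$ be conjugation by $W^{\otimes3}$. This map is unitary and fixes $\mathcal P$ pointwise. Hence $\Phi\mathcal W$ maps $\mathcal Q$ to itself. Denote this restriction by $M$.

*Proposition 14:* Let $\varphi$ have type $(\kappa,\sigma)$, and let $n\ge\max(s,2)$. Then $M$ is self-adjoint. Its eigenvalues are

$$\mu_0=\frac{\kappa D^2-1}{D^2-1} \tag{20}$$

with multiplicity $2m-2$, and

$$\mu_\pm=\frac{(D\pm2)(\kappa D^2\pm m\sigma D+m-1)-3m(D\pm1)}{(D^2-1)(D\pm p)}, \tag{21}$$

once each.

*Proof:* The operators $Q_T=R(T)-\Pi R(T)$, $T\in\Sigma'$, form a basis of $\mathcal Q$. Define matrices indexed by $\Sigma'$ by

$$G_{TT'}=\langle R(T),R(T')\rangle,\quad A_{TT'}=\langle R(T),\mathcal WR(T')\rangle,\quad B_{TT'}=\langle\Pi R(T),\Pi R(T')\rangle.$$

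Since $\mathcal W$ fixes $\mathcal P$ and preserves $\mathcal P^\perp$,

$$\langle Q_T,Q_{T'}\rangle=(G-B)_{TT'},\qquad\langle Q_T,MQ_{T'}\rangle=(A-B)_{TT'}. \tag{22}$$

As $W$ is diagonal, $A_{TT'}=D^{\dim(T\cap T')}\Lambda_\varphi(T\cap T')$. By Lemma 2,

$$A_{TT'}=\begin{cases}\kappa D^3,&T=T';\\D,&T\ne T'\text{ in the same family};\\\sigma D^2,&T,T'\text{ in different families}.\end{cases} \tag{23}$$

The matrix $G$ is given by the same formula with $\kappa=\sigma=1$.

To find $B$, put $S_+=\sum_\pi R(T_\pi)$ and $S_-=\sum_\pi\mathrm{sgn}(\pi)R(T_\pi)$. These are orthogonal, and $\|S_\pm\|^2=6D(D\pm1)(D\pm2)$.

For $T\in\Sigma'$, the inner product of $R(T)$ with $R(T_\pi)$ depends only on the sign of $\pi$. The same holds for $S_\pm$ in place of $R(T)$. Thus $\Pi R(T)$ is the projection of $R(T)$ onto the span of $S_+$ and $S_-$.

Let $\epsilon_T=1$ on the family of the even permutations, and $\epsilon_T=-1$ on the other family. Then

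$$\langle R(T),S_+\rangle=3D(D+1),\qquad\langle R(T),S_-\rangle=-3\epsilon_TD(D-1),$$

and so

$$B_{TT'}=\frac{3D(D+1)}{2(D+2)}+\epsilon_T\epsilon_{T'}\frac{3D(D-1)}{2(D-2)}. \tag{24}$$

The real symmetric matrices $A$, $B$ and $G$ are simultaneously diagonalizable. On the $(2m-2)$-dimensional space of vectors summing to zero on each family, their eigenvalues are $\kappa D^3-D$, $0$ and $D^3-D$. On the all-one vector (upper signs) and on the vector $(\epsilon_T)$ (lower signs), their eigenvalues are

$$D(\kappa D^2\pm m\sigma D+m-1),\qquad\frac{3mD(D\pm1)}{D\pm2},\qquad D(D\pm1)(D\pm(m-1)).$$

Since $m+2=p$, the corresponding eigenvalues of $G-B$ are $D(D^2-1)(D\pm p)/(D\pm2)$.

By Eq. (22), $M$ is self-adjoint and has the matrix $(G-B)^{-1}(A-B)$. This gives Eq. (20) and Eq. (21). ∎

Now let $p\not\equiv1\bmod3$. Take $\varphi$ from Proposition 11 if $p=3$, and from Proposition 10 and Eq. (19) otherwise. The gate $W$ acts on $s$ qudits, and we assume $n\ge n_p$, where

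$$(s,n_p)=\begin{cases}(2,2),&p=3;\\(9,10),&p=5;\\(3,5),&p\ge11.\end{cases} \tag{25}$$

Then $\mu_0$, $\mu_+$ and $\mu_-$ are negative. For $p=3$ this is immediate from $\kappa=\sigma=0$ and $m=1$. For $p\ge11$ one has $\kappa\le-p^{-4}$, and for $p=5$ one has $\kappa=-191/5^{12}$. In both cases $\kappa D\le-p$. Since $|\sigma|\le1$,

$$\kappa D^2\pm m\sigma D+m-1\le-2D+p-3<0.$$

The eigenspaces of $M$ can now be removed one at a time. Removing components by successive factors is also the method of [6]. Here the negative eigenvalues allow each factor to be a probability distribution that uses $W$ at most once.

*Definition 15:* The ensemble $\mathcal E_n$ is the distribution of

$$U=C_3W^{e_0}C_2W^{e_+}C_1W^{e_-}C_0. \tag{26}$$

Here the $C_j$ are uniform Clifford unitaries, the $e_j\in\{0,1\}$ satisfy $\Pr(e_j=1)=1/(1-\mu_j)$, and all seven variables are independent. For $p=3$ we set $e_0=0$.

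*Theorem 16:* Let $p$ be an odd prime with $p\not\equiv1\bmod3$, and let $n\ge n_p$. Then $\mathcal E_n$ is an exact unitary 3-design consisting of $(3,s)$-circuits. For $p\ge11$, each member is a product of Clifford unitaries and at most 30 single-qudit gates $|x\rangle\mapsto\psi(x^3)|x\rangle$.

*Proof:* Since $\Phi^2=\Phi$, the mean of conjugation by $U^{\otimes3}$ is the product of the operators

$$\Phi\,\frac{\mathcal W-\mu_j}{1-\mu_j}\,\Phi,\qquad j\in\{0,+,-\}.$$

For $p=3$ the factor with $j=0$ is omitted, and $\mu_0$ has multiplicity zero.

Each factor is zero on $\mathcal C^\perp$, is the identity on $\mathcal P$, and equals $(M-\mu_j)/(1-\mu_j)$ on $\mathcal Q$. By Proposition 14, the product vanishes on $\mathcal Q$. It therefore equals $\Pi$.

For $p\ge11$, the cubes of linear forms span the 10-dimensional space of ternary cubic forms, and every scalar is a cube. So $f_\beta$ is a sum of at most ten cubes of nonzero linear forms. Each cube gives a Clifford conjugate of the stated single-qudit gate. ∎

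The weights of $\mathcal E_n$ are rational, so it can also be regarded as a uniform distribution on a finite multiset. For states, one gate and two orbits suffice, in the manner of the two-orbit designs of [15].

*Corollary 17:* Let $p\ge5$, $p\equiv2\bmod3$ and $n\ge s$. Let $\Psi$ be the state in Theorem 13, padded with $|0\rangle$, and let $\kappa<0$ be its moment on $\Sigma'$. Give the Clifford orbit of $|0\rangle$ the total weight

$$\vartheta=\frac{3/(D+2)-\kappa}{1-\kappa},$$

and give the Clifford orbit of $\Psi$ the total weight $1-\vartheta$. The result is an exact state 3-design.

*Proof:* One has $0<\vartheta<1$. The third moment operator of the ensemble lies in $\mathcal C$, so it is determined by the means of $\kappa(\cdot,T)$. For $T\in\Sigma'$ the mean is $\vartheta+(1-\vartheta)\kappa=3/(D+2)$. By Lemma 3, all the means agree with the Haar values. ∎

The remaining odd primes behave differently.

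*Theorem 18:* Let $p\equiv1\bmod3$ and $g,k\ge1$. Suppose that there is an exact state 3-design on $n$ qudits whose members are $U|0\rangle$ for $(g,k)$-circuits $U$. This holds in particular if such circuits form an exact unitary 3-design.

(1) With $s=2gk$, one has $n<1+5s\,8^{p^s}$. Thus $g=\Omega(\log\log n)$ for fixed $p$ and $k$.

(2) If the gates $K_j$ come from a fixed finite set with algebraic entries, then $g=\Omega(n)$.

*Proof:* Let $v=(1,\omega,\omega^2)$ and $e=(1,1,1)$. Since $v\cdot v=v\cdot e=0$, the space

$$T^*=\{(ze+\delta v,\ ze+\delta'v): z,\delta,\delta'\in F_p\}$$

belongs to $\Sigma'$. It is one of the subspaces with nontrivial defect in [14], [15]. For $\Psi=\sum_x\varphi(x)|x\rangle$, Eq. (2) and Eq. (12) give

$$\kappa(\Psi,T^*)=\sum_z|F_z(\varphi)|^2. \tag{27}$$

By Lemma 3, some member $U|0\rangle$ of the design has $\kappa(U|0\rangle,T^*)\le3/(D+2)$. Write it as in Lemma 4. By Clifford invariance,

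$$\sum_z|F_z(\varphi)|^2\le\frac3{D+2}. \tag{28}$$

(1) We may assume $s\le n$. A linear change of coordinates moves the support of $\varphi$ into $F_p^s\times\{0\}$. By Lemma 3, this does not change Eq. (27), and the remaining qudits may then be dropped. Proposition 8 and Eq. (28) give

$$p^n+2\le3\,p^{\,5s\,8^{p^s}}.$$

This proves (1).

(2) By Proposition 8, some $F_z(\varphi)$ is nonzero. By Lemma 4(2), $\nu^{3g}F_z(\varphi)$ is an algebraic integer of $\mathbb K$, and all its conjugates have absolute value at most $(\nu H)^{3g}$. Its norm has absolute value at least 1. With $d=[\mathbb K:\mathbb Q]$, this gives $|F_z(\varphi)|\ge(\nu H)^{-3gd}$. Eq. (28) now yields

$$p^n+2\le3(\nu H)^{6gd},$$

which proves (2). ∎

Say that $(p,t)$ has *bounded non-Clifford cost* if there are $g$ and $k$ such that, for all large $n$, some exact unitary $t$-design on $n$ qudits consists of $(g,k)$-circuits.

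*Theorem 19:* Let $p$ be any prime. The pair $(p,t)$ has bounded non-Clifford cost if and only if $t\le2$, or $t=3$ and $p\not\equiv1\bmod3$. The same classification holds for state designs.

*Proof:* The Clifford group covers $t\le2$ [2] and $(p,t)=(2,3)$ [4], [5]. Theorems 16 and 18 cover $t=3$ for odd $p$.

For $t\ge4$ we use the known obstruction from fourth moments of Pauli expectations (compare [12]). It suffices to exclude state 4-designs. The Clifford invariant function

$$\Theta(\Psi)=\sum_{a,b}|\langle\Psi|X^aZ^b|\Psi\rangle|^4$$

is linear in $(|\Psi\rangle\langle\Psi|)^{\otimes4}$. A vector supported on a subspace $V$ is fixed by $Z^b$ for all $b\in V^\perp$. So Lemma 4(1) gives $\Theta(U|0\rangle)\ge p^{n-2gk}$ for every $(g,k)$-circuit $U$.

Now apply Eq. (6) to $P\otimes P\otimes P^\dagger\otimes P^\dagger$, for a Pauli operator $P\neq I$. Permutations with a fixed point contribute zero, since $P$ is traceless. Each of the other nine has at most two cycles and contributes at most $D^2$ in absolute value. Hence the Haar mean of $\Theta$ is at most $1+9(D^2-1)/D^2<10$.

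A 4-design therefore requires $p^{n-2gk}<10$, which fails for large $n$. ∎

Table I compares these results with earlier ones.

**TABLE I**

NON-CLIFFORD GATES IN UNITARY $t$-DESIGNS ON $n$ QUDITS

| Ensemble | $p$ | $t$ | Error | Non-Clifford gates |
|---|---|---|---|---|
| Clifford group [2] | any | 2 | exact | 0 |
| Clifford group [4], [5] | 2 | 3 | exact | 0 |
| Interleaved circuits [8] | 2 | fixed | additive | independent of $n$ |
| $\mathcal E_n$, $n\ge2$ | 3 | 3 | exact | at most 2, on 2 qudits |
| $\mathcal E_n$, $n\ge10$ | 5 | 3 | exact | at most 3, on 9 qudits |
| $\mathcal E_n$, $n\ge5$ | $p\ge11$, $p\equiv2\bmod3$ | 3 | exact | at most 3, on 3 qudits |
| Any ensemble (Theorem 18) | $p\equiv1\bmod3$ | 3 | exact | unbounded |

*Example 20:* Let $p=11$. The curve $Y^2+XY+Y=X^3$ has 6 points over $F_{11}$, so $\beta=-1$ gives $a=6$. Identify the labels of three qudits with $F_{11^3}$, and let

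$$W|x\rangle=\psi\big(\mathrm{Tr}(x^3)-N(x)\big)|x\rangle.$$

This phase function has type $(-14/11^4,\,-6/11^2)$. Its state has $\kappa(\Psi,T)=-14/14641$ for all 18 members $T$ of $\Sigma'$. Substituting these values and $m=9$ in Eq. (20) and Eq. (21) gives the three probabilities of an exact unitary 3-design for every $n\ge5$.

## VI. CONCLUSIONS

Exact unitary 3-designs with at most three non-Clifford gates of fixed size have been constructed for $p=3$ and for all odd primes $p\equiv2\bmod3$. No bounded number of such gates suffices when $p\equiv1\bmod3$. Together with the known cases, this classifies the exact designs of bounded non-Clifford cost in prime local dimension. It also shows that $p=3$ is the only odd prime for which Conjecture 2 of [15] holds.

Two questions remain open for $p\equiv1\bmod3$. Theorem 18 does not determine the optimal number of gates when arbitrary local gates are allowed. The second inequality in Eq. (3), taken alone, is also undecided for these primes.
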